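\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}

\title{A sharp criterion for the uniqueness of self-similar solutions to Smoluchowski's coagulation equation near the constant kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-similar profiles of Smoluchowski's coagulation equation for measurable kernels of homogeneity zero with
\[
-\eps\le K(x,y)-2\le \eps\Big(\frac xy+\frac yx\Big).
\]
For $\eps$ below an absolute constant there is exactly one profile with unit mass and finite second moment. An integral test decides, for every such kernel, whether this is the only profile with unit mass or whether there is a continuum of others. The critical growth of $K(1,r)$ is $r/\log r$. In particular, uniqueness holds for all small perturbations of order $r^\alpha$ with $\alpha<1$, without any regularity assumption, and it fails for some arbitrarily small analytic perturbations of sublinear growth.
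\end{abstract}

\section{Introduction}

Smoluchowski's coagulation equation describes a population of clusters that grow by merging in pairs. The density $\phi(\xi,t)$ of clusters of size $\xi>0$ evolves according to
\begin{equation}\label{smol}
\partial_t\phi(\xi,t)=\frac12\int_0^\xi K(\xi-\eta,\eta)\phi(\xi-\eta,t)\phi(\eta,t)\,d\eta-\phi(\xi,t)\int_0^\infty K(\xi,\eta)\phi(\eta,t)\,d\eta ,
\end{equation}
where the kernel $K$ gives the rate of merging. For homogeneous kernels the scaling hypothesis predicts that solutions with finite mass approach a self-similar solution which is determined by the mass alone. For the solvable kernels, among them $K=2$, the large-time behaviour is described completely in \cite{MP04}. Self-similar profiles exist for many other kernels \cite{EMR05,FL05}, but much less is known about their uniqueness. Apart from special kernels such as $2(xy)^{-a}$ \cite{Lau18}, the published results mainly concern kernels of homogeneity zero with
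\begin{equation}\label{old}
-\eps\le K(x,y)-2\le\eps\Big(\Big(\frac xy\Big)^\alpha+\Big(\frac yx\Big)^\alpha\Big)
\end{equation}
and small $\eps$.

Niethammer and Vel\'azquez \cite{NV14} stated that the profile with given mass is unique under \eqref{old} for $\alpha<1$, assuming a corresponding bound on $\partial_xK$. Their proof has a gap. This is pointed out by Niethammer, Throm and Vel\'azquez \cite{NTV15,NTV16}, who prove uniqueness for $\alpha<1/2$ and analytic kernels with prescribed asymptotics. Throm \cite{Thr21} treats continuous kernels for all $\alpha<1$, but for $\alpha\ge1/2$ he needs $K-2$ to be bounded from below by a positive multiple of the right-hand side of \eqref{old}. For bounded perturbations Ca\~nizo and Throm \cite{CT21} also obtain convergence to the profile. In the opposite direction, Bonacini, Niethammer and Vel\'azquez \cite{BNV18} construct one-parameter families of profiles with finite mass and algebraic tails for a class of kernels that grow linearly in the larger size.

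In this paper we find the exact boundary between uniqueness and non-uniqueness near the constant kernel. We assume that
\begin{equation}\label{K1}
K \text{ is measurable, symmetric and homogeneous of degree zero},
\end{equation}
\begin{equation}\label{K2}
-\eps\le K(x,y)-2\le\eps\Big(\frac xy+\frac yx\Big)\qquad\text{for all }x,y>0,
\end{equation}
and we write $k(r)=K(1,r)$ for $r\ge1$. The ansatz $\phi(\xi,t)=t^{-2}f(\xi/t)$ turns \eqref{smol}, after one integration, into
\begin{equation}\label{eq}
x^2f(x)=\int_0^x\int_{x-y}^\infty K(y,z)\,y\,f(y)f(z)\,dz\,dy .
\end{equation}
A \emph{profile} is a measurable function $f\ge0$ with mass $\int_0^\infty xf\,dx\in(0,\infty)$ that solves \eqref{eq} almost everywhere. We always take the representative that solves it everywhere. The rescalings $af(ax)$, $a>0$, of a profile are again profiles, and exactly one of them has unit mass. The function
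\begin{equation}\label{bdef}
b_f(x)=\frac1x\int_0^xK(x,y)\,y\,f(y)\,dy
\end{equation}
is the relative rate at which a cluster of size $x$ grows by absorbing smaller ones.

\begin{theorem}\label{T.main}
There is an absolute constant $\eps_0>0$ such that the following holds if $K$ satisfies \eqref{K1} and \eqref{K2} with $0<\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] There is exactly one profile $f_*$ with unit mass and finite second moment. It decays exponentially, and $N_*:=\int_0^\infty f_*\,dx$ tends to $1$ as $\eps\to0$, uniformly in $K$. Every other profile $f$ with unit mass satisfies $\int_0^\infty f\,dx<N_*$.
\item[(ii)] There is $x_0\ge1$ such that $b_*:=b_{f_*}\le1/2$ on $[x_0,\infty)$. Put
\[
\Psi(x)=\int_{x_0}^x\frac{b_*(z)}{1-b_*(z)}\,\frac{dz}z .
\]
Then $f_*$ is the only profile with unit mass if and only if
\begin{equation}\label{U}
\int_{x_0}^\infty e^{-s\Psi(x)}\,\frac{dx}x=\infty\qquad\text{for all }s\in(0,1).
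\end{equation}
If \eqref{U} fails, there is a continuum of profiles with unit mass.
\end{enumerate}
\end{theorem}

The criterion translates into explicit growth conditions on the kernel.

\begin{cor}\label{C.main}
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{T.main}, the profile with unit mass is unique if $\limsup_{r\to\infty}k(r)r^{-1}\log r\le1/N_*$. There is a continuum of such profiles if $\liminf_{r\to\infty}k(r)r^{-1}\log r>1/N_*$.
\item[(b)] Let $\omega\ge0$ be measurable on $[1,\infty)$ with $\omega(r)/r$ bounded. Consider the kernels that satisfy \eqref{K1} and $-\eps\le k-2\le\eps\omega$. There is $\eps>0$ such that each of them has exactly one profile with unit mass if and only if
\[
\int_1^\infty\exp\Big(-\delta\int_1^x\frac{\omega(r)}{r^2}\,dr\Big)\frac{dx}x=\infty\qquad\text{for some }\delta>0.
\]
\end{enumerate}
\end{cor}

Part (a) gives uniqueness under \eqref{K1} and \eqref{old} for all $\alpha<1$. This proves the statement of \cite{NV14} without its regularity assumption and with $\eps$ independent of $\alpha$. To illustrate the threshold, let $\varrho=x/y+y/x$ and let $\eps>0$ be small. The kernel $2+\eps\varrho/\log\varrho$ has one profile with unit mass, whereas $2+\eps\varrho/\sqrt{\log\varrho}$ has a continuum. We do not compute $\eps_0$, and we make no claim about the convergence of time-dependent solutions.

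The reason for \eqref{U} is the following. Besides exponential decay, equation \eqref{eq} admits a slow tail that is fed by the absorption of small clusters. Such a tail would be of order $x^2f\approx e^{-\Psi}$ if it did not act back on the small clusters. In fact it depletes them, which makes the decay strictly slower and leads to the factor $s<1$.

The proof is organized as follows. Section \ref{S.apriori} contains the a priori estimates. We use the desingularized Laplace transform of \cite{MP04} and the differential equation for it from \cite{NV14}, together with a splitting of the right-hand side of \eqref{eq}. The main step is Proposition \ref{P.rigid} in Section \ref{S.unique}, which says that a profile with finite second moment has strictly more clusters than any profile that is not a rescaling of it. As in \cite{NTV15,Thr21}, the boundary layer at $x=0$ is handled by integrating a first-order equation. To reach linear growth we use a weight built from the two profiles, and we estimate the positive and the negative part of their difference separately. Section \ref{S.exist} constructs profiles, and Section \ref{S.tails} derives the criterion \eqref{U}. The exponential upper bound is proved in the Appendix.

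\medskip
If $K$ is multiplied by $2/(2-\eps)$, profiles are divided by this factor and $b_f$ is unchanged. Restoring the mass by a rescaling changes $\Psi$ by a bounded function. After renaming $\eps$ we may therefore assume from now on that $0<\eps\le1/100$ and
\begin{equation}\label{K3}
0\le W(y,z):=K(y,z)-2\le\eps\,\frac zy\qquad\text{for }y\le z .
\end{equation}
In particular $k(r)\le3r$. We write $\|\cdot\|$ for the norm of $L^1(0,\infty)$ and $u^\pm=\max(\pm u,0)$.

\section{A priori estimates}\label{S.apriori}

\subsection{The Laplace transform}

For a profile $f$ and a function $\Theta$ of two variables let
\begin{gather*}
N_f=\|f\|,\qquad Q_f(q)=\int_0^\infty(1-e^{-qx})f(x)\,dx,\\
\M[\Theta](q)=\iint_{y<z}W(y,z)(1-e^{-qy})(1-e^{-qz})\Theta(y,z)\,dy\,dz .
\end{gather*}

\begin{lemma}\label{L.laplace}
Every profile satisfies $N_f\le1$, $\iint Kf(y)f(z)\,dy\,dz=2N_f$, $xf(x)\le2$ and
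\begin{equation}\label{Qeq}
qQ_f'=Q_f-Q_f^2-\M[f\otimes f]\qquad\text{for }q>0.
\end{equation}
\end{lemma}

\begin{proof}
We integrate \eqref{eq} against the nonnegative function $-\partial_x\big((1-e^{-qx})/x\big)$ and symmetrize. This gives
\[
Q_f-qQ_f'=\frac12\iint K(y,z)(1-e^{-qy})(1-e^{-qz})f(y)f(z)\,dy\,dz,
\]
which is \eqref{Qeq}. Thus $(q/Q_f)'\ge1$, so $Q_f\le1$ and $N_f\le1$. Then $qQ_f'\to0$ as $q\to\infty$ by dominated convergence, and we obtain $\iint Kff=2N_f$. Finally, the right-hand side of \eqref{eq} is at most $x\iint Kff$.
\end{proof}

\subsection{A splitting of the flux}

We order the two merging clusters by size and define
\begin{gather*}
P[u,v](x)=\iint_{y<x<z}K(y,z)\,y\,u(y)v(z)\,dy\,dz,\\
S[u,v](x)=\iint_{y<z<x<y+z}K(y,z)(y+z)u(y)v(z)\,dy\,dz ,
\end{gather*}
and $J=P+S$. Equation \eqref{eq} then reads $x^2f=J[f,f]$. Let $a_v(x)=\int_x^\infty K(x,z)v(z)\,dz$, and let $b_u$ be as in \eqref{bdef}. If $u$ and $xv$ are integrable, then $P[u,v](x)=\int_0^xy(ua_v-vb_u)\,dy$, so that
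\begin{equation}\label{Pder}
xP[u,v]'=x^2(u\,a_v-v\,b_u)\qquad\text{almost everywhere}.
\end{equation}
Now let $u,v\ge0$. From $k(r)\le3r$ we get
\begin{equation}\label{Pbound}
xa_v(x)\le3\int_x^\infty zv\,dz,\qquad P[u,v](x)\le3\|u\|\int_x^\infty zv\,dz .
\end{equation}
In $S$ the variable $z$ ranges, for fixed $y$, over an interval of length at most $y$ contained in $[x/2,x]$. With $\vartheta(t)=4\min(1,2t)+2\eps$, assumption \eqref{K3} therefore gives
\begin{equation}\label{Sfine}
S[u,v](x)\le\int_0^x\vartheta(y/x)\,u(y)\sup_{\max(x/2,\,x-y)\le z\le x}z^2v(z)\;dy .
\end{equation}
Setting $\gamma_u(x)=\int_0^x\vartheta(y/x)u(y)\,dy$, we have
\begin{gather}
S[u,v](x)\le\gamma_u(x)\sup_{[x/2,x]}z^2v(z),\qquad b_u(x)\le\tfrac12\gamma_u(x),\label{Sbound}\\
\gamma_u(x)\le6\int_0^xu\,dy,\qquad\gamma_u(x)\le\frac8x\int_0^\infty yu\,dy+2\eps\|u\| .\label{gamma}
\end{gather}
In particular $\limsup_{x\to\infty}b_f(x)\le\eps$ for every profile.

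\subsection{Decay near zero}

\begin{lemma}\label{L.zero}
Let $f$ be a profile with $a_f\ge1$ and $\gamma_f\le1/2$ on $(0,\delta_0]$. Then
\[
x^2f(x)\le4\delta_0\exp\Big(-\int_x^{\delta_0}(a_f-b_f)\,\frac{ds}s\Big)\qquad\text{for }x\le\delta_0 .
\]
Moreover, every profile with $N_f>1/2$ satisfies $\int_0^\infty|\log x|f\,dx<\infty$.
\end{lemma}

\begin{proof}
Let $P=P[f,f]\le x^2f$. By \eqref{Pder} we have $xP'\ge(a_f-b_f)P\ge0$ on $(0,\delta_0]$. By \eqref{Sbound} it follows that $\sup_{(0,x]}z^2f\le P(x)+\frac12\sup_{(0,x]}z^2f$, and so $x^2f\le2P$. We integrate the differential inequality and use $P(\delta_0)\le2\delta_0$. The last claim follows because $\liminf_{x\to0}(a_f-b_f)\ge2N_f$ and $\gamma_f(x)\to0$ as $x\to0$.
\end{proof}

\subsection{Fast and slow decay}

The following elementary lemma will be used three times.

\begin{lemma}\label{L.max}
Let $\tau\in(0,1)$, $p>\tau/(1-\tau)$ and $2\le X<R\le\infty$. Let $D\ge0$ be locally bounded on $[1,R)$, let $T\ge0$ be locally absolutely continuous on $[X,R)$, and put $V(x)=\sup_{1\le z\le x}z^pD(z)$. Suppose that for some $A\ge0$
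\[
x^pD\le x^pT+\tau V+A\qquad\text{and}\qquad xT'\ge-\tau D\qquad\text{on }[X,R),
\]
the latter almost everywhere. Then
\[
V(x)\le\frac{x^pT(x)}{1-\tau}+C_{p,\tau}\big(A+V(X)\big)\qquad\text{on }[X,R).
\]
\end{lemma}

\begin{proof}
Let $U=x^pT$, $U^*(x)=\max_{[X,x]}U$, $A'=A+V(X)$ and $\tau'=\tau/(1-\tau)$. The first assumption gives $V\le(U^*+A')/(1-\tau)$, and then the second gives $xU'\ge pU-\tau'(U^*+A')$. It suffices to show that $U^*(x)\le\max\{U(x),\tau'A'/(p-\tau')\}$. If this fails, $U$ attains its maximum over $[X,x]$ at some $x_1<x$ with $(p-\tau')U(x_1)>\tau'A'$. By continuity $U'>0$ almost everywhere in a right neighbourhood of $x_1$, which is impossible.
\end{proof}

\begin{lemma}\label{L.dich}
Let $f$ be a profile and $P=P[f,f]$. Either all moments of $f$ of positive order are finite, or there is $c>0$ such that
\begin{equation}\label{slow}
cx^{-1/4}\le P\le x^2f\le2P\quad\text{and}\quad|xP'|\le P/4\qquad\text{for large }x.
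\end{equation}
In the second case the second moment is infinite.
\end{lemma}

\begin{proof}
Fix $p\ge1$, and let $D=x^2f$ and $V$ be as in Lemma \ref{L.max}. By \eqref{Sfine},
\[
x^pS[f,f](x)\le V(x)\int_0^x\vartheta(y/x)\max\big(\tfrac12,1-\tfrac yx\big)^{-p}f(y)\,dy ,
\]
and the integral tends to $2\eps N_f$ as $x\to\infty$. In view of \eqref{Pder}, Lemma \ref{L.max} applies with $T=P$, $\tau=1/4$ and large $X$. It gives $V\le\frac43x^pP+C$. If $V$ is bounded for every $p$, we are in the first case. Otherwise $x^pP\to\infty$ for some $p$, and hence $x^2f\le2P$ for large $x$. Since $a_f,b_f\le1/8$ for large $x$, \eqref{Pder} yields $|xP'|\le P/4$, and the lower bound on $P$ follows.
\end{proof}

\begin{lemma}\label{L.exp}
Let $\lambda=1/128$. There is an absolute constant $C$ such that every profile $g$ with unit mass and finite second moment satisfies $x^2g(x)\le Ce^{-4\lambda x}$ for all $x>0$.
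\end{lemma}

Exponential upper and lower bounds for kernels with $\alpha<1$ were obtained in \cite{NV14b}. The proof of Lemma \ref{L.exp} is in the Appendix.

\subsection{Closeness to the profile of the constant kernel}

\begin{lemma}\label{L.close}
Consider a sequence of kernels that satisfy \eqref{K1} and \eqref{K3} with $\eps_n\to0$.
\begin{enumerate}
\item[(a)] If $g_n$ are corresponding profiles with unit mass and finite second moment, then $N_{g_n}\to1$ and $Q_{g_n}(1)\to1/2$.
\item[(b)] If $f_n$ are corresponding profiles with $N_{f_n}\to1$ and $Q_{f_n}(1)\to1/2$, then $\|f_n-e^{-x}\|\to0$. Moreover, $f_n(x)\ge e^{-Lx}$ on $[1,\infty)$ for large $n$, with an absolute constant $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Q=Q_{g_n}$ and $\M=\M[g_n\otimes g_n]$. The second moments are bounded by Lemma \ref{L.exp}. Hence $0\le\M\le C\eps_nq^2$ and $Q\ge q-Cq^2$, and so $Q\ge c\min(q,1)$ by monotonicity. Now $(q/Q)'=1+\M/Q^2$ and $q/Q\to1$ as $q\to0$. Thus $Q(q)\to q/(1+q)$ for every $q$. Together with $Q\le N_{g_n}\le1$ this proves (a).

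(b) By Lemma \ref{L.laplace} we have $0\le\M[f_n\otimes f_n]\le N_{f_n}-N_{f_n}^2\to0$. So \eqref{Qeq} implies $Q_{f_n}(q)\to q/(1+q)$, and $f_n\,dx\to e^{-x}dx$ narrowly. Using $K\ge2$ in \eqref{eq} we find
\[
\liminf_{n\to\infty}x^2f_n(x)\ge2\int_0^x\int_{x-y}^\infty ye^{-y-z}\,dz\,dy=x^2e^{-x}.
\]
Since $N_{f_n}\to1$, this gives convergence in $L^1$.

Restricting $S$ to $x/2<y<z<x$ shows that $f_n(x)\ge x^{-1}\big(\int_{x/2}^xf_n\big)^2$. For $i\ge1$ let $c_i$ be the infimum of $\min(1,f_n)$ over $[1,2^i+2]$. For large $n$ the number $c_1$ is bounded below by a positive absolute constant. For $4\le x\le2^{i+1}+2$ we keep only the integral over $[x/2,x/2+1]$ and obtain $c_{i+1}\ge2^{-i-2}c_i^2$. Hence $2^{-i}\log c_i$ is bounded below by an absolute constant, which is the claim.
\end{proof}

\section{Uniqueness proof for finite second moment}\label{S.unique}

\begin{prop}\label{P.rigid}
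The following holds if $\eps$ is smaller than an absolute constant. Let $g$ be a profile with unit mass and finite second moment, and let $f$ be a profile that is not a rescaling of $g$. Then $f$ can be rescaled so that $d=f-g$ satisfies
\begin{equation}\label{rigid}
\|d^-\|>(1+3\eps)\|d^+\| .
\end{equation}
In particular $N_f<N_g$.
\end{prop}

It follows that there is at most one such $g$, because each of two different ones would have a smaller integral than the other.

We argue by contradiction. Suppose that there are kernels with $\eps_n\to0$ and pairs $f_n,g_n$ for which \eqref{rigid} fails for every rescaling of $f_n$. We drop the index $n$. In this section all statements are meant for large $n$, constants do not depend on $n$, and $o(\cdot)$ refers to $n\to\infty$. The failure of \eqref{rigid} means that
\begin{equation}\label{contra}
N_f-N_g=\int_0^\infty d\,dx\ge-3\eps\|d^+\| .
\end{equation}
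Since $\|d^+\|\le1$, Lemma \ref{L.close}(a) shows that $N_f\to1$. We can therefore rescale $f$ so that $Q_f(1)=Q_g(1)$, and Lemma \ref{L.close}(b) applies to both $f$ and $g$. Note that we have no uniform bound on the mass of $f$.

\subsection{The weight}

Let $\sigma=\min\{1/30,\lambda/(80L)\}$, $\theta=\frac12-2\sigma$ and $a=a_{\min(f,g)}$. By Lemma \ref{L.close}(b) and \eqref{gamma} there is $\delta_0\in(0,1)$, independent of $n$, such that
\begin{equation}\label{delta0}
a\ge2-\sigma\quad\text{and}\quad\gamma_f,\gamma_g\le\sigma\qquad\text{on }(0,\delta_0].
\end{equation}
We define the nondecreasing function
\[
m(x)=\exp\Big(-\theta\int_x^{\delta_0}a(s)\,\frac{ds}s\Big)\quad\text{for }x\le\delta_0,\qquad m(x)=1\quad\text{for }x\ge\delta_0,
\]
and
\[
H(z)=\int_0^zK(y,z)m(y)\,\frac{dy}y=\int_1^\infty k(r)\,m(z/r)\,\frac{dr}r .
\]
Let $H_W$ be the same integral with $W$ in place of $K$.

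\begin{lemma}\label{L.weight}
For all $x>0$ we have
\begin{gather}
e^{-3/x}\le m(x)\le Cx^{1-5\sigma},\qquad x^2f(x)+x^2g(x)\le Cx^{1+2\sigma}m(x),\label{mbound}\\
H(x)\le Cx^{1/4}e^{\lambda x/2},\qquad H_W(x)\le C\eps^{1/4}x^{1/4}e^{\lambda x/2}.\label{Hbound}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $m$ follow from $a\le a_g\le3/x$ and $\theta(2-\sigma)\ge1-5\sigma$. On $(0,\delta_0]$ both $a_f-b_f$ and $a_g-b_g$ are at least $a-\sigma\ge\theta a+1+2\sigma$. So Lemma \ref{L.zero} gives the bound on $f$ and $g$ for $x\le\delta_0$. For $x\ge\delta_0$ it follows from Lemma \ref{L.laplace}.

Let $\tilde H$ be defined like $H$, with $m^{1/2}$ in place of $m$. By Fubini's theorem,
\[
\int_0^\infty\tilde H\min(f,g)\,dz=\int_0^\infty a\,m^{1/2}\,\frac{dy}y\le\frac2\theta+\frac3{\delta_0}.
\]
The function $\tilde H$ is nondecreasing, and $\min(f,g)\ge e^{-L(x+2)}$ on $[x+1,x+2]$. Hence $\tilde H(x)\le Ce^{Lx}$. We now split the integral for $H_W$ at some $r=\rho\ge1$. For $r<\rho$ we use \eqref{K3} and \eqref{mbound}, and for $r>\rho$ we use $m(y)\le Cy^{1/4}m(y)^{1/2}$. This gives
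\[
H_W(x)\le C\eps x^{1-5\sigma}\rho^{5\sigma}+C(x/\rho)^{1/4}e^{Lx}.
\]
The choice $\rho=e^{4Lx}/\eps$ proves the bound on $H_W$, since $20L\sigma\le\lambda/4$. Finally $H-H_W\le Cx^{1-5\sigma}$.
\end{proof}

If $0\le y^2u(y)\le m(y)$ for $y<x$ and $v\ge0$, then
\begin{equation}\label{small}
b_u(x)\le\frac{H(x)}x,\qquad P[u,v](x)\le\int_x^\infty Hv\,dz,\qquad S[u,v](x)\le\frac{4H(x)}x\sup_{[x/2,x]}z^2v .
\end{equation}
The first two bounds are immediate. For the third we substitute $z=ry$. Then $y$ ranges over $(x/(1+r),x/r)$, which has measure at most $1/r$ with respect to $dy/y$. There we have $m(y)\le m(x/r)$ and $(y+z)z^{-2}\le4/x$. The same bounds hold with $W$ and $H_W$ in place of $K$ and $H$. For such $u$, Lemma \ref{L.exp} and \eqref{Hbound} yield
\begin{equation}\label{Jug}
J[u,g](x)\le Ce^{-3\lambda x/2}\qquad\text{if }x\ge1.
\end{equation}

\subsection{Estimates for large sizes}

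Let $\Theta=f\otimes f-g\otimes g$. Since $f\ge g-d^-\ge0$, we have
\begin{equation}\label{Theta}
\Theta=f\otimes d+d\otimes g,\qquad\Theta^-\le g\otimes d^-+d^-\otimes g .
\end{equation}
We measure the difference of the profiles by
\[
Z=\sup_{0<x\le X}\frac{|D(x)|}{m(x)},\qquad\text{where }D=x^2d .
\]
This is finite by \eqref{mbound}. The number $X\ge2$ is fixed in the next lemma.

\begin{lemma}\label{L.large}
If $X$ is large enough, independently of $n$, then
\begin{align}
D^-(x)&\le CZ\,m(x)e^{-\lambda x}&&\text{for }x>0,\label{Dminus}\\
y\,a_{|d|}(y)&\le CZ\,y^{-\sigma}&&\text{for }0<y\le1.\label{ad}
\end{align}
In particular $\int_1^\infty|d|\,dx\le CZ$, and $Z>0$.
\end{lemma}

\begin{proof}
The quantity $Y=\sup_{x>0}e^{\lambda x}D^-(x)/m(x)$ is finite because $d^-\le g$. By \eqref{Theta} we have $D^-\le J[g,d^-]+J[d^-,g]$. We estimate the first term by \eqref{Pbound}, \eqref{Sfine} and Lemma \ref{L.exp}, and the second by \eqref{Jug}. For $x\ge1$ this gives
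\[
e^{\lambda x}D^-(x)\le CY\Big(\frac1x+\int_0^\infty\Big(\frac yx+\eps\Big)e^{\lambda y}g(y)\,dy+e^{-\lambda x/2}\Big)\le C\Big(\frac1x+\eps\Big)Y ,
\]
with $C$ independent of $X$. If $X$ is large, the right-hand side is at most $Y/2$ for $x\ge X$. Hence $Y\le e^{\lambda X}Z$, which is \eqref{Dminus}.

For the positive part let $T=P[f,d^+]$ and $V(x)=\sup_{1\le z\le x}z^\sigma D^+(z)$. We have $D=J[f,d]+J[d,g]$, and $D^+\le(Z+V(x))m$ on $(0,x]$. So \eqref{Sbound} and \eqref{Jug} give, for $x\ge X$,
\[
D^+(x)\le T(x)+2\gamma_f(x)x^{-\sigma}V(x)+C\big(Z+V(x)\big)e^{-3\lambda x/2},
\]
again with $C$ independent of $X$. Moreover $xT'\ge-b_fD^+$ by \eqref{Pder}, and
\[
2b_f(x)\le\gamma_f(x)\le8/x+2\eps+6\|f-e^{-y}\| .
\]
Thus we can fix $X$ such that Lemma \ref{L.max} applies to $D^+$ with $p=\sigma$, $\tau=\sigma/2$ and $A=CZ$. We obtain $V(x)\le C(x^\sigma T(x)+Z)$ for $x\ge X$.

On the other hand, \eqref{Dminus} together with \eqref{Pbound}, \eqref{Sbound} and \eqref{Jug} shows that
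\[
T\le D+J[f,d^-]+J[d^-,g]\le D^++CZe^{-\lambda x/2}\qquad\text{for }x\ge X.
\]
Consequently $T(X)\le CZ$, and
\[
z^\sigma D^+(z)\le C\big(x^\sigma D^+(x)+Z\big)\qquad\text{for all }0<z\le x ,
\]
the case $z\le X$ being trivial. Let $y\le1\le y'\le2$. Taking $z=yr$ and $x=y'r$, and using $\int_1^\infty k(r)r^{-2-\sigma}dr\le3/\sigma$, we find
\[
y\,a_{d^+}(y)=\int_1^\infty\frac{k(r)}{r^2}D^+(yr)\,dr\le Cy^{-\sigma}\big(y'a_{d^+}(y')+Z\big).
\]
We multiply by $f(y')$ and integrate over $y'\in[1,2]$. We have $\int_1^2f\ge e^{-2L}$. Splitting the integral that defines $a_{d^+}$ at $X$, we also have $\int_1^2y'fa_{d^+}\,dy'\le T(X)+CZ\le CZ$. This proves \eqref{ad} for $d^+$. For $d^-$ it follows from \eqref{Pbound} and \eqref{Dminus}.

Finally, $2\int_1^\infty|d|\le a_{|d|}(1)\le CZ$. So $Z=0$ would imply $f=g$, which is excluded.
\end{proof}

\subsection{The representation formula near zero}

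\begin{lemma}\label{L.layer}
There is $\delta\in(0,\delta_0]$, independent of $n$, such that
\begin{equation}\label{Zloc}
Z\le C\sup_{[\delta,X]}|D| .
\end{equation}
Furthermore,
\begin{equation}\label{Dplus}
D^+(x)\le CZx^{1+\sigma}\qquad\text{for }x\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $D=P_d+S_d$ with $P_d=P[f,f]-P[g,g]$ and $S_d=S[f,d]+S[d,g]$. Let $\beta=a_f-b_f$, so that $\beta\ge a-\sigma\ge2-2\sigma$ on $(0,\delta_0]$. By \eqref{Pder},
\[
xP_d'=\beta P_d+x^2g\,a_d+G,\qquad G=\beta S_d-x^2g\,b_d .
\]
From \eqref{gamma} and \eqref{mbound} we get $\gamma_f(x)\le Cx^{1/4}$. Hence \eqref{Sbound}, \eqref{small} and Lemma \ref{L.weight} give
\begin{equation}\label{Gbound}
|S_d|\le CZx^{1/4}m,\qquad|G|\le CZ\beta x^{1/4}m\qquad\text{on }(0,\delta_0].
\end{equation}
With $E(x,s)=\exp(-\int_x^s\beta\,dt/t)$ we have, for $x\le\delta\le\delta_0$,
\begin{equation}\label{rep}
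P_d(x)=E(x,\delta)P_d(\delta)-\int_x^\delta E(x,s)\big(s^2g\,a_d+G\big)(s)\,\frac{ds}s .
\end{equation}
Large values of $\beta$ do no harm here, because
\begin{equation}\label{Eint}
\int_x^\delta E(x,s)^t\beta(s)\,\frac{ds}s\le\frac1t\qquad\text{for all }t>0.
\end{equation}

Since $\theta a\le\beta/2$, we have $E(x,s)^{1/2}m(s)\le m(x)$. By \eqref{mbound} and \eqref{ad} we also have $|s^2g\,a_d|\le CZs^\sigma m$. So \eqref{Gbound}--\eqref{Eint} yield
\[
\frac{|D(x)|}{m(x)}\le\frac{|D(\delta)|}{m(\delta)}+CZ\delta^\sigma\qquad\text{for }x\le\delta ,
\]
with $C$ independent of $\delta$. We fix $\delta$ such that $C\delta^\sigma\le1/2$. As $m(\delta)\ge e^{-3/\delta}$, this proves \eqref{Zloc}.

For \eqref{Dplus} it suffices to consider $x\le\delta_0$. We use \eqref{rep} with $\delta_0$ in place of $\delta$, together with the inequalities
\[
-a_d\le a_{d^-},\qquad E(x,s)^{3/4}\le(x/s)^{1+\sigma},\qquad s^{1/4}m(s)\le Cs^{1+\sigma}.
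\]
With \eqref{mbound}, \eqref{Gbound} and \eqref{Eint} they give
\[
D(x)\le Cx^{1+\sigma}\Big(Z+\int_0^{\delta_0}m\,a_{d^-}\,\frac{ds}s\Big)\le Cx^{1+\sigma}\Big(Z+\int_0^\infty Hd^-\,dz\Big).
\]
By \eqref{Dminus} and Lemma \ref{L.weight}, the last integral is at most $CZ\int_0^\infty z^{-3/4-5\sigma}e^{-\lambda z/2}dz\le CZ$.
\end{proof}

\subsection{Proof of Proposition \ref{P.rigid}}

We will show that $\sup_{[\delta,X]}|D|=o(Z)$, which contradicts \eqref{Zloc}.

Let $\Delta=Q_f-Q_g$. By \eqref{Dplus} and Lemma \ref{L.large} we have $\|d^+\|\le CZ$ and $\int e^{-qx}d^+dx\le CZq^{-\sigma}$ for $q\ge1$. Hence \eqref{contra} implies
\begin{equation}\label{Deltalow}
\Delta(q)=\int_0^\infty d\,dx-\int_0^\infty e^{-qx}d\,dx\ge-CZ(\eps+q^{-\sigma})\qquad\text{for }q\ge1.
\end{equation}
Put $\M^\pm=\M[\Theta^\pm]\ge0$. By \eqref{Theta}, \eqref{Dminus}, \eqref{mbound} and Lemma \ref{L.exp} we have $\Theta^-(y,z)\le CZ\,m(y)m(z)(yz)^{-2}e^{-\lambda z}$. Using $1-e^{-qy}\le qy$ we obtain
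\begin{equation}\label{Mminus}
\M^-(q)\le CZq\int_0^\infty H_W(z)m(z)z^{-2}e^{-\lambda z}\,dz\le C\eps^{1/4}Zq .
\end{equation}
Subtracting the equations \eqref{Qeq} for $f$ and $g$, and using $\Delta(1)=0$, we get
\begin{equation}\label{Deltarep}
\Delta(q)=\int_1^q\Gamma(s,q)(\M^--\M^+)(s)\,\frac{ds}s,\qquad\Gamma(s,q)=\exp\Big(\int_s^q(1-Q_f-Q_g)\,\frac{dt}t\Big).
\end{equation}
The factor $\Gamma$ lies between $s/q$ and $q/s$, and $\M^+$ is nondecreasing. So for $q\ge2$ we have $\Delta(q)\le-\frac12\M^+(1)+C\eps^{1/4}Zq^2$. Comparison with \eqref{Deltalow} gives
\[
\M^+(1)\le CZ\big(q^{-\sigma}+\eps^{1/4}q^2\big)\qquad\text{for all }q\ge2 ,
\]
and therefore $\M^+(1)=o(Z)$. Since $\M^+(q)\le\max(1,q)^2\M^+(1)$, \eqref{Mminus} and \eqref{Deltarep} show that $\Delta(q)=o(Z)$ for every $q>0$.

Next let $F(t)=Z^{-1}\int_t^\infty d\,dx$. The total variation of $F$ on $[t,\infty)$, and hence $|F(t)|$, is at most $C(1+t^{-5\sigma})$. Also $|F'(t)|\le t^{-2}$ on $(0,X]$. The Laplace transform of $F$ is $\Delta(q)/(qZ)$, which tends to zero. By Helly's theorem, dominated convergence and the injectivity of the Laplace transform,
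\begin{equation}\label{Fzero}
F\to0\qquad\text{in }L^1(0,X)\text{ and uniformly on }[\delta,X].
\end{equation}

Now let $x\in[\delta,X]$, and split $D(x)=P_d(x)+S_d(x)$ according to $K=2+W$. The contribution of $W$ to $P_d$ is at most
\[
\iint_{y<x<z}W(y,z)\,y\,|\Theta|\,dy\,dz\le C\big(\M^+(1)+\M^-(1)\big)=o(Z).
\]
For $y<z\le X$ we have $|\Theta|\le CZ\,m(y)(yz)^{-2}$. So by \eqref{small} the contribution of $W$ to $S_d$ is at most $CZH_W(x)/x=o(Z)$. The contribution of the constant, written in the form \eqref{eq}, is
\[
2Z\int_0^xyf(y)F(x-y)\,dy+2\int_0^xy\,d(y)\int_{x-y}^\infty g(z)\,dz\,dy .
\]
The first term is $o(Z)$ by \eqref{Fzero}, since $yf\le2$. In the second term we may replace the inner integral by $e^{y-x}$ with an error $o(Z)$, because $\int_0^Xy|d|\,dy\le CZ$. An integration by parts then gives
\[
\int_0^xy\,d(y)e^{y-x}\,dy=Z\Big(-xF(x)+\int_0^x(1+y)e^{y-x}F(y)\,dy\Big)=o(Z).
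\]
All these estimates are uniform in $x\in[\delta,X]$, and the proof is complete. \qed

\section{Construction of profiles}\label{S.exist}

From now on the kernel is fixed, and $\eps$ is so small that Proposition \ref{P.rigid} holds. By Lemma \ref{L.close}(a) we may also assume that $N_g>1/2$ for every profile $g$ with finite second moment.

We solve a problem on $I_n=[n^{-2},n]$ with an artificial flux towards large sizes, whose strength is tuned by a truncated second moment. Functions on $I_n$ are extended by zero. For $B\in[0,4]$ and $\Lambda\ge8$ let
\[
\kappa(f)=\Big(B-\int_0^\infty x\min(x,\Lambda)f\,dx\Big)^+ .
\]
We look for $f\ge0$ with unit mass and a number $\nu>0$ such that
\begin{equation}\label{approx}
x^2f(x)=\nu+\kappa(f)\int_0^xyf\,dy+J[f,f](x)\qquad\text{for }x\in I_n .
\end{equation}

\begin{lemma}\label{L.approx}
Problem \eqref{approx} has a solution. There are absolute constants $C$ and $n_0$ such that for $n\ge n_0$ every solution satisfies
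\[
\|f\|\le2,\qquad\iint Kff\le8,\qquad\nu\le\frac C{n^2},\qquad\kappa(f)\le\frac C{\log n},\qquad xf\le C .
\]
If moreover $\kappa(f)=0$, then $\int x^2f\,dx<3$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closed convex set of nonnegative functions in $L^1(I_n)$ with unit mass. Given $f\in\mathcal C$, consider the linear Volterra equation
\[
x^2u(x)=\nu+\int_{n^{-2}}^xyu(y)\Big(\kappa(f)+\int_{x-y}^\infty K(y,z)f(z)\,dz\Big)dy,\qquad x\in I_n .
\]
Its kernel is nonnegative, bounded uniformly in $f$, and continuous in $f$ with respect to the supremum norm. For $\nu=1$ the solution satisfies $1\le x^2u\le C_n$. So there is exactly one $\nu>0$ for which $u\in\mathcal C$, and the resulting map $f\mapsto u$ is continuous. Writing $\int_{x-y}^\infty=\int_0^\infty-\int_0^{x-y}$ shows that $x^2u$ is a difference of two uniformly bounded monotone functions. The range of the map is thus precompact, and Schauder's theorem gives a solution of \eqref{approx}.

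For any solution we have $\int_0^\infty J[f,f]x^{-2}dx=\frac12\iint Kff\ge\|f\|^2$ and
\[
\int_n^\infty J[f,f]\,\frac{dx}{x^2}=\iint_{y<z}K\,\frac{(y+z-n)^+}n\,ff\le\frac1n\iint_{y<z}Kyff\le\frac3n\|f\| .
\]
Dividing \eqref{approx} by $x^2$ and integrating, we therefore find
\[
\nu(n^2-n^{-1})+\frac12\iint Kff\le\Big(1+\frac3n\Big)\|f\| .
\]
This gives the first three bounds. The bound on $xf$ then follows from \eqref{approx}, since $\kappa(f)\le4$. If $\kappa(f)>0$, then $\int_8^\infty xf\,dx\le1/2$. So $x^2f\ge\kappa(f)/2$ on $[8,n]$, and the mass constraint gives $\kappa(f)\log(n/8)\le2$. If $\kappa(f)=0$, integration of \eqref{approx} yields
\[
\int x^2f\,dx\le\nu n+\iint Kyzff\le\frac Cn+2+4\eps\int x^2f\,dx ,
\]
which proves the last claim.
\end{proof}

\begin{lemma}\label{L.compact}
Let $f_i$ solve \eqref{approx} with $n=n_i\to\infty$ and arbitrary parameters $B_i,\Lambda_i$. Suppose that
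\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{i\to\infty}\int_R^\infty xf_i\,dx=0 .
\end{equation}
Then there is a profile $f$ with unit mass such that, along a subsequence, $xf_i\to xf$ almost everywhere and in $L^1(0,\infty)$.
\end{lemma}

\begin{proof}
As above, and since $\iint Kf_if_i\le8$, the functions $x^2f_i$ have uniformly bounded variation on compact subsets of $(0,\infty)$. So a subsequence of $f_i$ converges pointwise to some $f$. By $xf_i\le C$ and \eqref{tight} we have $xf_i\to xf$ in $L^1$. Fatou's lemma gives $\iint Kff\le8$. For $R>0$,
\[
\int_0^R\big|J[f_i,f_i]-J[f,f]\big|\,dx\le\iint_{y<R}K(y,z)\,y\min(z,R)\,|f_i\otimes f_i-f\otimes f|\,dy\,dz .
\]
The region $\min(y,z)<\eta$ contributes at most $16R\eta$. Elsewhere $Ky\min(z,R)\le3Ryz/\eta$, so the remaining part tends to zero. Since $\nu$ and $\kappa$ tend to zero as well, $f$ solves \eqref{eq}.
\end{proof}

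\begin{proof}[Proof of Theorem \ref{T.main}(i)]
For $B=0$ we have $\kappa=0$, and hence $\int x^2f\,dx<3$ for all solutions of \eqref{approx} with $n\ge n_0$. Lemma \ref{L.compact} gives a profile $f_*$ with unit mass and finite second moment. The other assertions follow from Proposition \ref{P.rigid} and Lemmas \ref{L.exp} and \ref{L.close}(a).
\end{proof}

\section{Slowly decaying profiles}\label{S.tails}

\subsection{The growth rate of large clusters}

In this section constants may depend on $K$. The number $x_0$ exists because $\limsup_{x\to\infty}b_*\le\eps$. Let $\Phi(x)=\int_1^xk(r)r^{-2}\,dr$ for $x\ge1$ and $\Phi(x)=0$ for $x\le1$.

\begin{lemma}\label{L.Phi}
There is $C$ such that for all $0\le u\le f_*$ and $x\ge x_0$
\begin{equation}\label{Phi}
\Big|\int_1^xb_u\,\frac{dz}z-\|u\|\Phi(x)\Big|\le C,\qquad N_*\Phi(x)-C\le\Psi(x)\le2N_*\Phi(x)+C .
\end{equation}
\end{lemma}

\begin{proof}
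The substitution $z=ry$ shows that the integral equals $\int_0^\infty u(y)\big(\Phi(x/y)-\Phi(1/y)\big)dy$. The bracket differs from $\Phi(x)$ by at most $6|\log y|$, and $\int|\log y|f_*\,dy<\infty$ by Lemma \ref{L.zero}. The second claim follows from the first with $u=f_*$.
\end{proof}

For large sizes $S$ acts on slowly varying functions as multiplication by $b$. We need this in the following form.

\begin{lemma}\label{L.local}
Let $u$ be a profile and $\eta>0$. There is $X$ with the following property. If $x\ge X$ and $w>0$ is absolutely continuous on $[x/2,x]$ with $|zw'|\le w$, then $v=w/(1-b_u)$ satisfies $0<v\le4w(x)$ on $[x/2,x]$ and
\[
\big|v(x)-w(x)-S[u,z^{-2}v](x)\big|\le\eta\,w(x).
\]
\end{lemma}

\begin{proof}
The bounds on $v$ hold as soon as $b_u\le1/2$ on $[x/2,x]$. Note also that $v-w=b_uv$. Let $\tilde u\in C_c(0,\infty)$ and $h(y)=y\tilde u(y)$. Then
\[
b_{\tilde u}(x)=\int_1^\infty\frac{k(r)}{r^2}\,h(x/r)\,dr,\qquad
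S[\tilde u,z^{-2}v](x)=\int_1^\infty\frac{k(r)}{r^2}\,(1+r)\int_{x/(1+r)}^{x/r}h(y)v(ry)\,\frac{dy}y\,dr .
\]
Since $k(r)r^{-2}\le3/r$, the function $b_{\tilde u}$ is uniformly continuous in $\log x$. So is $b_u$, because $|b_u-b_{\tilde u}|\le3\|u-\tilde u\|$. Hence $v(z)/v(x)\to1$ as $z/x\to1$, uniformly in $w$ and in large $x$. In the two integrals only values of $r$ comparable to $x$ contribute, and $(1+r)\log(1+1/r)\to1$ as $r\to\infty$. Therefore
\[
S[\tilde u,z^{-2}v](x)=\big(b_{\tilde u}(x)+o(1)\big)v(x)\qquad\text{as }x\to\infty ,
\]
uniformly in $w$. By \eqref{Sbound} and \eqref{gamma}, replacing $\tilde u$ by $u$ changes each side by at most $24\|u-\tilde u\|w(x)$. We conclude by choosing $\tilde u$ close to $u$.
\end{proof}

\subsection{Condition \eqref{U} implies uniqueness}

Suppose that $f\ne f_*$ is a profile with unit mass. We show that \eqref{U} fails. Constants may now depend on $f$. We rescale $f$ so that $d=f-f_*$ satisfies \eqref{rigid}. By part (i) of the theorem the second moment of $f$ is infinite, so \eqref{slow} holds for $P=P[f,f]$.

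Let $v=P/(1-b_f)$. Lemma \ref{L.local} with $u=f$ and $w=P$ gives
\[
x^2f-v=S[f,f-z^{-2}v]+o(P)\qquad\text{as }x\to\infty .
\]
By \eqref{Sbound}, \eqref{gamma} and \eqref{slow}, the finite number $\ell=\limsup_{x\to\infty}|x^2f-v|/P$ satisfies $\ell\le4\eps\ell$. Thus $\ell=0$, and \eqref{Pder} gives $xP'\ge-(1+o(1))b_fv$. Fix a large $x_1$. For every $t>1$ we then have
\begin{equation}\label{lower}
x^2f(x)\ge c_te^{-t\Psi_f(x)}\quad\text{for }x\ge x_1,\qquad\text{where }\Psi_f(x)=\int_{x_1}^x\frac{b_f}{1-b_f}\,\frac{dz}z .
\end{equation}

To compare $\Psi_f$ with $\Psi$, we first claim that for $0\le u\le f$
\begin{equation}\label{square}
\int_{x_1}^xb_u\,\frac{dz}z=\int_{x_1}^x\int_0^zK(y,z)\frac y{z^2}\,u(y)\,dy\,dz\le\|u\|\Phi(x^2)+C .
\end{equation}
Indeed, where $y>1/z$ we have $r=z/y<x^2$, which gives the first term. Where $y\le1/z$ we have $yz^{-2}\le z^{-3}\le Cf(z)$ by \eqref{slow}, so this region contributes at most $C\iint Kff$.

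If $x_1$ is large, then $1\le(1-b_f)^{-1}(1-b_*)^{-1}\le1+3\eps$ on $[x_1,\infty)$. Therefore
\[
\frac{b_f}{1-b_f}\le\Big(\frac{b_*}{1-b_*}-b_{d^-}\Big)+(1+3\eps)\,b_{d^+}.
\]
The bracket is nonnegative because $d^-\le f_*$. So its integral up to $x$ is at most its integral up to $x^2$. Using \eqref{Phi} for $d^-$ and \eqref{square} for $d^+$, we obtain
\[
\Psi_f(x)\le\Psi(x^2)-c\,\Phi(x^2)+C,\qquad c=\|d^-\|-(1+3\eps)\|d^+\|>0 .
\]
By \eqref{square} we also have $\Psi_f(x)\le2\Phi(x^2)+C$. Together these give $(1+c/2)\Psi_f(x)\le\Psi(x^2)+C$. We choose $1<t<1+c/2$ in \eqref{lower} and find $x^2f(x)\ge c'e^{-s\Psi(x^2)}$ with $c'>0$ and $s\in(0,1)$. Since $f$ has finite mass, $\int^\infty e^{-s\Psi(x^2)}\,dx/x<\infty$. Taking $x^2$ as the new variable shows that \eqref{U} fails. \qed

\subsection{A continuum of profiles if \eqref{U} fails}

Assume that $\int_{x_0}^\infty e^{-s\Psi}dx/x<\infty$ for some $s\in(0,1)$, and let $\eta=(1-s)/34$. We consider solutions $f$ of \eqref{approx} with $B\in[3,4]$ and $n\ge n_0$. The last claim of Lemma \ref{L.approx} forces $\kappa=\kappa(f)>0$, that is,
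\begin{equation}\label{label}
\int_0^\infty x\min(x,\Lambda)f\,dx=B-\kappa .
\end{equation}

We can fix $\Lambda$ such that for all large $n$ and all $B\in[3,4]$ every solution satisfies
\begin{equation}\label{near}
\|u\|\le\eta,\qquad\text{where }u=(f_*-f)^+ .
\end{equation}
Otherwise \eqref{near} would fail along a sequence with $\Lambda_i\to\infty$ and $n_i\to\infty$. By \eqref{label} this sequence satisfies \eqref{tight}, and its limit from Lemma \ref{L.compact} has second moment at most $4$. The limit is then $f_*$, and dominated convergence gives a contradiction.

We now prove that there are $C$ and $X$, independent of $n$, such that for large $n$
\begin{equation}\label{upper}
x^2f(x)\le Ce^{-s\Psi(x)}\qquad\text{for }X\le x\le n .
\end{equation}
The estimates below hold for $X\le x\le n$, where $X$ is enlarged finitely many times, independently of $n$. Let $T=\nu+\kappa\int_0^xyf\,dy+P[f,f]$. Then
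\[
x^2f=T+S[f,f],\qquad xT'=(\kappa+a_f-b_f)x^2f,\qquad a_f\le\frac3x,\qquad2b_f\le\gamma_f\le\frac1{16}.
\]
Lemma \ref{L.max} with $p=1$ and $\tau=1/8$ gives $x^2f\le2T+C/x$. Hence $w=T+x^{-1/2}$ satisfies $x^2f\le2w$ and $|xw'|\le w$.

Let $j=x^2f+2x^{-1/2}$ and $v=w/(1-b_*)$. By \eqref{Sbound} we have $S[f,2z^{-5/2}]\le x^{-1/2}$, and so
\[
j\ge w+S[f,z^{-2}j].
\]
Lemma \ref{L.local} for the profile $f_*$, together with $f_*\le f+u$, \eqref{Sbound}, \eqref{gamma} and \eqref{near}, gives
\[
v\le w+S[f,z^{-2}v]+25\eta w .
\]
Thus $\zeta=(v-j)^+/w\le2$ satisfies $\zeta(x)\le25\eta+\frac18\sup_{[x/2,x]}\zeta$. Iterating this inequality, we obtain $\zeta\le30\eta$ after enlarging $X$. Hence $j\ge(1-30\eta)v$, and
\[
xw'\le2\Big(\kappa+\frac3x\Big)w-b_fj\le\Big(2\kappa+\frac6x-(1-30\eta)\frac{b_f}{1-b_*}\Big)w .
\]
Since $b_f\ge b_*-b_u$ and $N_*>1/2$, Lemma \ref{L.Phi} and \eqref{near} yield
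\[
\int_X^x\frac{b_f}{1-b_*}\,\frac{dz}z\ge\Psi(x)-2\eta\Phi(x)-C\ge(1-4\eta)\Psi(x)-C .
\]
By Lemma \ref{L.approx} we have $\kappa\log n\le C$ and $w(X)\le C$. Integration therefore gives $w\le Ce^{-(1-34\eta)\Psi}$, which proves \eqref{upper}.

Now fix $B\in[3,4]$ and let $n\to\infty$. By \eqref{upper} condition \eqref{tight} holds. Lemma \ref{L.compact} and \eqref{label} give a profile $f_B$ with unit mass and $\int x\min(x,\Lambda)f_B\,dx=B$. Since $\Lambda$ does not depend on $B$, these profiles are pairwise different. This completes the proof of Theorem \ref{T.main}. \qed

\subsection{Proof of Corollary \ref{C.main}}

The product $N_*k$ is unchanged by the normalization that led to \eqref{K3}. So the bounds on $\Psi$ in \eqref{Phi} also hold for the original kernel.

(a) In the first case $k(r)=o(r)$, so $b_*(x)\to0$ as $x\to\infty$ by dominated convergence. Lemma \ref{L.Phi} then gives $\Psi\le(1+o(1))N_*\Phi+C\le(1+o(1))\log\log x$, and \eqref{U} holds. In the second case $\Psi\ge N_*\Phi-C\ge c\log\log x-C$ with some $c>1$, and \eqref{U} fails.

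(b) Let $\Omega(x)=\int_1^x\omega(r)r^{-2}dr$. For small $\eps$ Theorem \ref{T.main} applies to all kernels in question, and $1/2\le N_*\le2$. By \eqref{Phi} they satisfy $\Psi\le4\eps\Omega+C$. If the integral in (b) diverges for some $\delta$, then \eqref{U} holds whenever $4\eps\le\delta$. Conversely, the kernel with $k=2+\eps\omega$ has $\Psi\ge\frac\eps2\Omega-C$. If the integral converges for all $\delta$, this kernel violates \eqref{U} for every small $\eps>0$. \qed

\section{Appendix: Proof of Lemma \ref{L.exp}}

As in \cite{NV14,NV14b}, we first bound the moments $M_p=\int x^pg\,dx$. They are finite by Lemma \ref{L.dich}. For an integer $p\ge2$ we multiply \eqref{eq} by $(p-1)x^{p-2}$ and integrate. With \eqref{K3} this gives
\begin{align*}
(p-1)M_p&=\iint_{y<z}K(y,z)\big((y+z)^p-y^p-z^p\big)g(y)g(z)\,dy\,dz\\
&\le\sum_{i=1}^{p-1}\binom pi\big(M_iM_{p-i}+\eps M_{i-1}M_{p-i+1}\big).
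\end{align*}
Let $\mu_p=M_p/p!$. Since $\mu_0\le1$, we obtain
\[
(p-1-\eps p)\mu_p\le(1+\eps p)\sum_{i=1}^{p-1}\mu_i\mu_{p-i},\qquad\text{and so}\qquad\mu_p\le2\sum_{i=1}^{p-1}\mu_i\mu_{p-i}.
\]
As $\mu_1=1$, comparison with the recursion for the Catalan numbers gives $\mu_p\le8^{p-1}$. Hence $\int e^{x/16}g\,dx\le2$.

Recall that $4\lambda=1/32$, and let $Y(x)=\sup_{z\le x}e^{4\lambda z}z^2g(z)$. By \eqref{Pbound} and \eqref{Sfine},
\[
e^{4\lambda x}x^2g(x)\le C+Y(x)\int_0^\infty\Big(\frac{8y}x+2\eps\Big)e^{4\lambda y}g(y)\,dy\le C+\Big(\frac{512}x+4\eps\Big)Y(x).
\]
The factor in front of $Y$ is at most $1/2$ for $x\ge2000$, and $Y(2000)\le C$ by Lemma \ref{L.laplace}. Thus $Y$ is bounded by an absolute constant. \qed

\end{document}
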